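\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Short Proof of the Coupling Theorem for\\
General Slit SLE and the Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

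This paper is devoted to the central result of Tochin's thesis
\cite[Theorem 5.1]{Toc15}, whose forward case also appears in
\cite{TV15}. It says that three properties of a $(\delta,\sigma)$-SLE and a
Gaussian free field (GFF) are equivalent: they are locally coupled; the
characteristic functional of the field is a local martingale along the flow;
the mean and the covariance solve three equations in Lie derivatives. We give a
short proof, for the forward and the reverse flow, for every $\kappa$, and for
all the spaces of test functions used in \cite{Toc15}. The proof also shows
that a local coupling is always a coupling.

Couplings of SLE with the GFF go back to Schramm and Sheffield \cite{SS13},
Dub\'edat \cite{Dub09}, and Sheffield \cite{She16}. General sufficient
conditions were given by Izyurov and Kyt\"ol\"a \cite{IK10} and, for slit flows
and the Dirichlet field, by Ivanov, Kang, and Vasil'ev \cite{IKV15}. Both
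papers start from martingales attached to points of the domain and assume
bounds on them. The proofs of the full equivalence known to us are those of
\cite{Toc15,TV15}. Most of the work in \cite{Toc15} goes into two steps, and we
replace both.

\begin{enumerate}
\item \emph{The It\^o differentials of the mean and the variance.} In
\cite[Section 5.1]{Toc15} they are computed pointwise at $t=0$ from the
diffusion $(G_t(z),G_t'(z))$, carried to later times by restarting the flow,
and integrated by the stochastic Fubini theorem. We write each of the two
quantities as $u(t,B_t)$, where $u$ is continuously differentiable in $t$, and
find the derivatives of $u$ by the ordinary chain rule. No pointwise process
appears, and no integrals have to be interchanged.

\item \emph{The necessity of the equations.} In \cite[Section 5.2]{Toc15} the
coupling is first turned into the martingale property. For this, the test
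function is transported by an independent copy of the flow, and the stopping
times attached to the resulting random test functions are combined by the
Markov property. We go directly from the coupling to the equations by
differentiating one bounded expectation at $t=0$. This takes a single test
function and a single stopping time.
\end{enumerate}

The tools are classical. The factorization of the flow is the Doss--Sussmann
transformation \cite{Dos77,Sus78}, which \cite{Toc15} uses to define slit
L\"owner chains. It\^o formulas in terms of Lie derivatives go back to Kunita
\cite{Kun81}; for Lie derivatives of conformal fields see \cite{KM13}.
Differentiation at $t=0$ is the usual way to test the invariance of a measure.
We keep from \cite{Toc15} the observation that the drift is a polynomial of
degree four. The last step of the sufficiency proof, in which the quadratic
variation of the mean makes up for the loss of variance, is that of
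\cite{SS13,She16}.

Section~\ref{sec:prelim} fixes the notation. The proof occupies
Sections~\ref{sec:tech} and~\ref{sec:coupling}. Section~\ref{sec:special}
treats the additional test spaces that accompany the radial flow. The appendix
proves the version of It\^o's formula that we need. No proposition of
\cite{Toc15} is assumed.

\section{Preliminaries}
\label{sec:prelim}

We fix an arbitrary global chart and work in its image, a simply connected
domain $D\subsetneq\mathbb{C}$ with Lebesgue measure $l$. Adaptedness and
stopping times refer to the augmented filtration of a standard Brownian
motion $B$.

\subsection{$(\delta,\sigma)$-SLE}

Let $\delta$ and $\sigma$ be holomorphic vector fields on $D$ which in the
half-plane chart are
\[
 \frac{\delta_{-2}}{z}+\delta_{-1}+\delta_0z+\delta_1z^2
 \qquad\text{and}\qquad
 \sigma_{-1}+\sigma_0z+\sigma_1z^2,
\]
with real coefficients and $\delta_{-2}\sigma_{-1}\neq0$. The case
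$\delta_{-2}>0$ is called \emph{forward}, and $\delta_{-2}<0$ \emph{reverse}.
Apart from holomorphy, we use only that $\sigma$ generates a group
$\{H_x\}_{x\in\mathbb{R}}$ of conformal automorphisms of $D$. The
\emph{$(\delta,\sigma)$-SLE} is
\begin{equation}\label{eq:flow}
 G_t=H_{B_t}\circ g_t,\qquad
 \partial_tg_t=\delta^{(B_t)}\circ g_t,\quad g_0=\id,\qquad
 \delta^{(y)}:=\frac{\delta\circ H_y}{H_y'}.
\end{equation}
The equation for $g_t$ is an ordinary one, solved path by path, so $g_t$ is
adapted and univalent on its domain. Lemma~\ref{lem:ito} with
$u(t,x)=H_x(g_t(z))$ shows that $G_t$ solves the Stratonovich equation
$d^{\mathrm S}G_t=\delta(G_t)\,dt+\sigma(G_t)\,d^{\mathrm S}B_t$, which is the
other definition given in \cite{Toc15}.

\subsection{Gaussian free field}

Until Section~\ref{sec:special}, the space $\Hc$ of test functions is either
$\Hc_s=C_c^\infty(D;\mathbb{R})$ or its subspace $\Hc_s^*$ of functions with
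zero integral. Let $\eta$ be a linear functional on $\Hc$, and let $\Gamma$ be
a symmetric non-negative bilinear one, both continuous on the functions
supported in any given compact set. The \emph{GFF}
$\Phi=\Phi(\Hc,\Gamma,\eta)$ is a random element of $\Hc'$, independent of $B$,
such that $\Phi[f]$ is normal with mean $\eta[f]$ and variance $\Gamma[f,f]$.
Its \emph{characteristic functional} is
\[
 \hat\phi[f]=\E e^{\Phi[f]}=\exp\bigl(\eta[f]+\tfrac12\Gamma[f,f]\bigr).
\]
In \cite{Toc15}, $\Gamma$ is a Green's function. We need this only in
Section~\ref{sec:multi}.

Let $F$ be a univalent map of a neighborhood of $\supp f$ into $D$. Test
functions move as densities, $F_*f=(f/|F'|^2)\circ F^{-1}$, extended by zero.
The covariance is a scalar, and the mean is a real \emph{pre-pre-Schwarzian} of
order $(\mu,\bar\mu)$, $\mu\in\mathbb{C}$:
\begin{equation}\label{eq:pull}
 F^*\eta[f]=\eta[F_*f]+\int2\Re(\mu\log F')\,f\,dl,\qquad
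 F^*\Gamma[f,f]=\Gamma[F_*f,F_*f].
\end{equation}
The field $\Phi$ obeys the same rule as $\eta$, and $F^*\hat\phi$ is formed
from $F^*\eta$ and $F^*\Gamma$. Our $F^*$ is the $F_*^{-1}$ of \cite{Toc15}.
Along a flow, $\log F'$ is continued from the value $0$ at $F=\id$.

For a holomorphic vector field $w$, regarded as a planar vector field inside
$\dv$, the \emph{Lie derivatives} are
\begin{equation}\label{eq:lie}
\begin{split}
 \Lc_w\eta[f]&=-\eta[\dv(wf)]+\int2\Re(\mu w')\,f\,dl,\\
 \Lc_w\Gamma[f,g]&=-\Gamma[\dv(wf),g]-\Gamma[f,\dv(wg)].
\end{split}
\end{equation}
Both $F_*f$ and $\dv(wf)$ belong to $\Hc$. The functionals \eqref{eq:lie} are
scalars. For $\Lc_w\eta$ this follows from the identity
$\tilde w'+\tilde wF''/F'=w'\circ F$, where $\tilde w=(w\circ F)/F'$.
Accordingly, further Lie derivatives are taken with $\mu=0$. We put
\[
 \Ac=\Lc_\delta+\tfrac12\Lc_\sigma^2 .
\]

\section{A technical proposition}
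\label{sec:tech}

Fix $f\in\Hc$, and let $\zeta\in(0,\infty]$ be the lifetime of the solution of
\eqref{eq:flow} on $\supp f$. It is the increasing limit of stopping times
$\zeta_n<\zeta$: exhaust $D$ by relatively compact open neighborhoods $D_n$ of
$\supp f$, and stop when $g_t(\supp f)$ leaves $D_n$ or when $t=n$. For
$t<\zeta$ set
\[
 f_t=(G_t)_*f,\qquad m_t=G_t^*\eta[f],\qquad v_t=\Gamma[f_t,f_t]\geq0 .
\]

\begin{proposition}\label{prop:ito}
On $[0,\zeta)$ the It\^o differentials of $m$ and $v$ are
\begin{equation}\label{eq:mv}
\begin{split}
 dm_t&=\Ac\eta[f_t]\,dt+\Lc_\sigma\eta[f_t]\,dB_t,\\
 dv_t&=\Ac\Gamma[f_t,f_t]\,dt+\Lc_\sigma\Gamma[f_t,f_t]\,dB_t .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $F_s$ be univalent near $\supp f$ and satisfy $\partial_sF_s=w_s\circ F_s$,
where the holomorphic field $w_s$ depends continuously on $s$. By Cauchy's
estimates, $h_s=(F_s)_*f$ is a $C^1$ curve in $\Hc$. Differentiating
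$\int\varphi h_s\,dl=\int(\varphi\circ F_s)f\,dl$ for smooth $\varphi$, we find
$\partial_sh_s=-\dv(w_sh_s)$. Also, $\partial_s\log F_s'=w_s'\circ F_s$. Hence
\eqref{eq:pull} and \eqref{eq:lie} give the chain rule
\begin{equation}\label{eq:chain}
 \partial_sF_s^*\eta[f]=\Lc_{w_s}\eta[h_s],\qquad
 \partial_sF_s^*\Gamma[f,f]=\Lc_{w_s}\Gamma[h_s,h_s].
\end{equation}
The same rule holds for the scalars $\Lc_\sigma\eta$ and $\Lc_\sigma\Gamma$.

Now take $F=H_x\circ g_t$. By \eqref{eq:flow} and the group property of $H$,
\[
 \partial_xF=\sigma\circ F,\qquad \partial_tF=\delta^{(B_t-x)}\circ F .
\]
So the adapted function $u(t,x)=F^*\eta[f]$ has the continuous derivatives
\[
 \partial_tu=\Lc_{\delta^{(B_t-x)}}\eta[F_*f],\qquad
 \partial_xu=\Lc_\sigma\eta[F_*f],\qquad
 \partial_x^2u=\Lc_\sigma^2\eta[F_*f].
\]
At $x=B_t$ we have $F=G_t$, $u=m_t$, and $\delta^{(B_t-x)}=\delta$. It\^o's
formula (Lemma~\ref{lem:ito}) gives the first line of \eqref{eq:mv}. The choice
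$u(t,x)=F^*\Gamma[f,f]$ gives the second.
\end{proof}

\section{Coupling of $(\delta,\sigma)$-SLE with the GFF}
\label{sec:coupling}

Following \cite{Toc15}, we stop the forward flow at the first time $T=T[f]$
when its hull, the complement of the domain of $G_t$, meets a fixed small
neighborhood of $\supp f$. For the reverse flow, $T=\zeta=\infty$. All that we
use is that $T$ is a stopping time with $0<T\leq\zeta$.

Given $B$, the variable $G_t^*\Phi[f]$ is normal with mean $m_t$ and variance
$v_t$. The hull may swallow the whole neighborhood at once, in which case
$T=\zeta<\infty$ and $G_T$ is undefined on $\supp f$. We then understand $m_T$
and $v_T$ as left limits (as zero if there are none), and $G_T^*\Phi[f]$ as a
conditionally normal variable with these parameters. The proof will show that
the limits exist under each of the three conditions below.

\begin{definition}
The GFF is \emph{locally coupled} to the $(\delta,\sigma)$-SLE if, for every
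chart and every $f\in\Hc$, there are stopping times $T_n\uparrow\infty$ such
that $G^*_{t\wedge T\wedge T_n}\Phi[f]$ has the law of $\Phi[f]$ for all $n$
and all $t\geq0$. It is \emph{coupled} if one can take $T_n=\infty$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.1]{Toc15}}]\label{thm:main}
For a forward or reverse $(\delta,\sigma)$-SLE and a GFF
$\Phi(\Hc,\Gamma,\eta)$, each of these conditions implies the other two.
\begin{enumerate}
\item The GFF is locally coupled to the $(\delta,\sigma)$-SLE.
\item For every chart and every $f\in\Hc$, the process
$G^*_{t\wedge T[f]}\hat\phi[f]$ is a local martingale.
\item For all $f,g\in\Hc$,
\begin{align}
 \Lc_\delta\eta[f]+\tfrac12\Lc_\sigma^2\eta[f]&=0,\label{eq:A}\\
 \Lc_\delta\Gamma[f,g]+\Lc_\sigma\eta[f]\,\Lc_\sigma\eta[g]&=0,\label{eq:B}\\
 \Lc_\sigma\Gamma[f,g]&=0.\label{eq:C}
\end{align}
\end{enumerate}
\end{theorem}

Equation \eqref{eq:B} is a form of Hadamard's variational formula. Since all
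three equations relate scalars, condition~3 does not depend on the chart. It is
therefore enough to argue in the chart we have fixed.

\begin{proof}
For $\lambda\in\mathbb{C}$ let
\[
 Z_t(\lambda)=\exp\bigl(\lambda m_t+\tfrac12\lambda^2v_t\bigr).
\]
For real $\lambda$ this is $G_t^*\hat\phi[\lambda f]$. For real $\theta$ and a
finite stopping time $\tau\leq T$, conditioning on $B$ gives
\begin{equation}\label{eq:char}
 \E\exp\bigl(i\theta\,G_\tau^*\Phi[f]\bigr)=\E Z_\tau(i\theta),
 \qquad |Z_\tau(i\theta)|\leq1 .
\end{equation}
By \eqref{eq:mv},
\begin{equation}\label{eq:Z}
 dZ_t(\lambda)=Z_t(\lambda)\bigl(P(\lambda,f_t)\,dt+Q(\lambda,f_t)\,dB_t\bigr),
 \qquad t<\zeta,
\end{equation}
where
\begin{align*}
 Q(\lambda,f)&=\lambda\Lc_\sigma\eta[f]+\tfrac12\lambda^2\Lc_\sigma\Gamma[f,f],\\
 P(\lambda,f)&=\lambda\Ac\eta[f]+\tfrac12\lambda^2\Ac\Gamma[f,f]
 +\tfrac12Q(\lambda,f)^2 .
\end{align*}

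To obtain condition~3, it suffices to show that the polynomial $P(\cdot,f)$
vanishes for every $f$. Indeed, the coefficient of $\lambda^4$ then gives
$\Lc_\sigma\Gamma[f,f]=0$, which is \eqref{eq:C} after polarization. In
particular, $\Ac\Gamma=\Lc_\delta\Gamma$. The coefficient of $\lambda$ gives
\eqref{eq:A}, and that of $\lambda^2$, polarized, gives \eqref{eq:B}.

\medskip\noindent
\textbf{1.$\Rightarrow$3.}
Let $S=\varepsilon\wedge\inf\{t:|B_t|=\varepsilon\}$, and let $V$ be a
relatively compact neighborhood of $\supp f$. The fields $\sigma$ and
$\delta^{(y)}$, $|y|\leq1$, are uniformly bounded near $\overline V$. So for a
small non-random $\varepsilon>0$ we have $S<\zeta$, and
$|G_t-\id|\leq C\varepsilon$ on $V$ for $t\leq S$. By Cauchy's estimates, $f_t$
then stays in a non-random bounded subset of $\Hc$. Thus, for fixed
$\lambda=i\theta$, the coefficients in \eqref{eq:Z} are bounded by a constant
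on $[0,S]$.

Choose $n$ such that $\tau=T\wedge T_n$ satisfies $\Prob(\tau>0)>0$. By
condition~1 and \eqref{eq:char}, $\E Z_{t\wedge\tau}(i\theta)=Z_0(i\theta)$.
Stopping also at $S$ changes this expectation by at most $2\Prob(S<t)$.
Hence, for $t<\varepsilon$, formula \eqref{eq:Z} and Doob's inequality yield
\[
 \Bigl|\E\int_0^{t\wedge\tau\wedge S}Z_s(i\theta)P(i\theta,f_s)\,ds\Bigr|
 \leq2\Prob(S<t)\leq\frac{2\,\E B_t^4}{\varepsilon^4}
 =\frac{6t^2}{\varepsilon^4}.
\]
Divide by $t$ and let $t\downarrow0$. Bounded convergence gives
$Z_0(i\theta)\,P(i\theta,f)\,\Prob(\tau>0)=0$. So $P(\cdot,f)$ vanishes on the
imaginary axis, and hence identically.

\medskip\noindent
\textbf{2.$\Rightarrow$3.}
Apply condition~2 to $\lambda f$ with real $\lambda\neq0$. The drift in
\eqref{eq:Z} must vanish for almost all $t<T$. It is continuous and $T>0$, so
it vanishes at $t=0$. Thus $P(\lambda,f)=0$ for all real $\lambda$.

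\medskip\noindent
\textbf{3.$\Rightarrow$1.\ and 2.}
Put $j_t=\Lc_\sigma\eta[f_t]$. Under condition~3, the equations \eqref{eq:mv}
become $dm_t=j_t\,dB_t$ and $dv_t=-j_t^2\,dt$. Since $v_t\geq0$, we get
$\int_0^Tj_t^2\,dt\leq v_0$. Therefore $M_t=\int_0^{t\wedge T}j_s\,dB_s$ is a
continuous martingale on $[0,\infty)$, and
\[
 m_{t\wedge T}=m_0+M_t,\qquad v_{t\wedge T}=v_0-\langle M\rangle_t .
\]
In particular, the left limits at $T$ exist. Now
\[
 Z_{t\wedge T}(\lambda)=Z_0(\lambda)
 \exp\bigl(\lambda M_t-\tfrac12\lambda^2\langle M\rangle_t\bigr)
\]
is a local martingale for every $\lambda\in\mathbb{C}$. For $\lambda=1$ this is
condition~2. For $\lambda=i\theta$ the process is bounded, so its expectation
is constant. By \eqref{eq:char}, condition~1 holds with $T_n=\infty$.
\end{proof}

In \cite[Remark 5.2]{Toc15} the word ``local'' is removed under an extra
integrability assumption. That assumption is not needed.

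\begin{corollary}
Under the conditions of Theorem~\ref{thm:main}, $G_\tau^*\Phi[f]$ has the law
of $\Phi[f]$ for every finite stopping time $\tau\leq T$, and
$G^*_{t\wedge T}\hat\phi[f]$ is a martingale bounded in $L^p$ for every
$p<\infty$.
\end{corollary}

\begin{proof}
The first claim is optional stopping for the bounded martingale
$Z_{t\wedge T}(i\theta)$. For $p>1$ we have $Z_\tau(1)^p\leq Z_\tau(p)$,
because $v_\tau\geq0$. A positive local martingale is a supermartingale, so
$\E Z_\tau(p)\leq Z_0(p)$. The variables $Z_\tau(1)$ are thus bounded in $L^p$
uniformly in $\tau$, which proves the second claim.
\end{proof}

\section{Special cases for the radial flow}
\label{sec:special}

For the radial flow, where $\delta$ and $\sigma$ vanish at an interior point
$b$, further spaces of test functions are introduced in
\cite[Section 6.3]{Toc15}. We check that Theorem~\ref{thm:main} holds for them.

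\subsection{Twisted field}

The space $\Hc_{s,b}^{\pm}$ consists of the test functions on the double cover
of $D\setminus\{b\}$ that change sign under the exchange of sheets. The maps
$H_x\circ g_t$ fix $b$. They lift to the cover by continuity from the identity,
and the lifts commute with the exchange of sheets. Hence $F_*f$ and $\dv(wf)$
stay in $\Hc_{s,b}^{\pm}$, and Sections~\ref{sec:tech} and~\ref{sec:coupling}
apply without change.

\subsection{Multivalued mean}
\label{sec:multi}

In the unit disk chart with $b=0$, the radial fields are $\sigma(z)=ikz$ and
$\delta(z)=zq(z)$. Here $k\neq0$ is real and
$q(z)=\pm4\frac{1+z}{1-z}-2i\nu$ with real $\nu$, so that $q'(0)\neq0$. Let $R$
denote averaging over rotations. The remaining space is
\[
 \Hc_{s,b}=\{f\in\Hc_s:Rf=0\}.
\]
Its elements have zero integral, so it coincides with the space $\Hc_{s,b}^*$
of \cite{Toc15}. It serves to admit a term $c\arg z$ in the mean.

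The flow does not preserve $\Hc_{s,b}$, so $G_t^*\Phi[f]$ has a meaning only
when the field is specified on further test functions. As in the examples of
\cite{Toc15}, we take $\Phi=\Phi_0+c\arg z$. Here $\Phi_0$ is a GFF over
$\Hc_s^*$, its mean $\eta_0$ is any distribution, and its covariance is any
Green's function: $-\log|z_1-z_2|$ plus a smooth symmetric function harmonic in
each variable.

If $F(0)=0$, the pullback of $\arg z$ is $\arg z+\arg(F(z)/z)$. The first
summand adds to $G_t^*\Phi[f]$ a non-random constant, which affects none of the
three conditions. The second is single-valued. It adds $c\arg(F(z)/z)f$ to the
integrand in \eqref{eq:pull} and $c\Im(w(z)/z)f$ to that in \eqref{eq:lie}.
The chain rule \eqref{eq:chain} persists, since
$\partial_s\arg(F_s/z)=\Im\bigl((w_s\circ F_s)/F_s\bigr)$.

The proofs of 1.$\Rightarrow$3.\ and 2.$\Rightarrow$3.\ are now unchanged,
because $f\mapsto\dv(\sigma f)$ preserves $\Hc_{s,b}$. The converse uses the
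equations at $f_t$. This function need not lie in $\Hc_{s,b}$, but it has zero
integral and vanishes at the origin. The next lemma completes the argument.

\begin{lemma}
If \eqref{eq:A}--\eqref{eq:C} hold on $\Hc_{s,b}$, then they hold on
$\{f\in\Hc_s^*:f(0)=0\}$.
\end{lemma}

\begin{proof}
Let $f\in\Hc_s^*$. Then $f-Rf\in\Hc_{s,b}$, and harmonic functions annihilate
$Rf$ by the mean value property. The kernels of $\Lc_\delta\Gamma$ and
$\Lc_\sigma\Gamma$ are harmonic in each variable, since the logarithm
contributes $-\Re\frac{w(z_1)-w(z_2)}{z_1-z_2}$ to $\Lc_w\Gamma$. The
functional $\Lc_\sigma\eta=k\,\partial_\alpha\eta_0+\mathrm{const}$, where
$\alpha$ is the polar angle, also annihilates $Rf$. So \eqref{eq:B} and
\eqref{eq:C} hold on all of $\Hc_s^*$.

Taking $f=g=\Delta\varphi$, $\varphi\in\Hc_s$, in \eqref{eq:B}, we see from
Weyl's lemma that $\partial_\alpha\eta_0$ is harmonic. Its circular means
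vanish, so it is the angular derivative of a harmonic function. Hence $\eta_0$
is a harmonic function plus a rotation invariant distribution $h$, and
\[
 \Ac\eta=U+\rho\Re q,
\]
where $U$ is harmonic and $\rho=r\partial_rh$ is real and rotation invariant.

Equation \eqref{eq:A} on $\Hc_{s,b}$ says that $\Ac\eta$ is rotation invariant.
Its first angular Fourier component,
$z\bigl(\partial_zU(0)+\frac12q'(0)\rho\bigr)$, is therefore zero. Thus
$z(\rho-\rho_0)=0$ for a constant $\rho_0$, which is real because $\rho=\rho_0$
off the origin. By conjugation, $\bar z(\rho-\rho_0)=0$ as well, so
$\rho-\rho_0$ is a multiple of the Dirac mass at $0$. It follows that $\Ac\eta$
is a harmonic function plus such a multiple. If $f(0)=0$, we conclude that
$\Ac\eta[f]=\Ac\eta[Rf]=0$.
\end{proof}

\section*{Conclusions}

\begin{enumerate}
\item Sections~\ref{sec:tech} and~\ref{sec:coupling} use neither the pole of
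$\delta$, nor the geometry of the hull, nor kernels for $\eta$ and $\Gamma$.
Over $\Hc_s$ and $\Hc_s^*$, the theorem therefore holds for every holomorphic
$\delta$, every complete holomorphic $\sigma$, every Gaussian random
distribution, and every choice of stopping times $0<T\leq\zeta$.

\item Like \cite[Theorem 5.1]{Toc15}, the result concerns the field only until
the hull reaches the support of the test function. Continuing it past that time
is a separate problem; see \cite{Dub09,SS13} for the classical cases.
\end{enumerate}

\appendix
\section{A relation from stochastic calculus}

The following is the elementary case of the It\^o--Wentzell formula
\cite{Kun81} in which the random function has no martingale part. The usual
proof of It\^o's formula covers it.

\begin{lemma}\label{lem:ito}
Let $\zeta$ be the increasing limit of stopping times $\zeta_n<\zeta$. Let
$u(t,x)$, $0\leq t<\zeta$, be adapted for each $x\in\mathbb{R}$, and let $u$,
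$\partial_tu$, $\partial_xu$, $\partial_x^2u$ be almost surely jointly
continuous. Then, on $[0,\zeta)$,
\[
 du(t,B_t)=\bigl(\partial_tu+\tfrac12\partial_x^2u\bigr)(t,B_t)\,dt
 +\partial_xu(t,B_t)\,dB_t .
\]
\end{lemma}

\begin{proof}
Fix $t$ and $n$, and put $t_k=(kt/N)\wedge\zeta_n$, $0\leq k\leq N$. Change
first the space variable and then the time variable. By Taylor's formula, the
increment of $u(s,B_s)$ over $[t_k,t_{k+1}]$ is
\[
 \partial_tu\,\Delta t+\partial_xu\,\Delta B
 +\tfrac12\partial_x^2u\,(\Delta B)^2+o\bigl(\Delta t+(\Delta B)^2\bigr),
\]
with the derivatives taken at $(t_k,B_{t_k})$. On each path the error is
uniform in $k$, by uniform continuity on compact sets. The three coefficients
are continuous adapted processes. So, as $N\to\infty$, the corresponding sums
converge in probability to their integrals over $[0,t\wedge\zeta_n]$ against
$ds$, $dB_s$, and $d\langle B\rangle_s=ds$. The sum of the errors tends to zero
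in probability, because $\sum(\Delta B)^2$ is bounded in probability. It
remains to let $n\to\infty$.
\end{proof}

\end{document}
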